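\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=1.2in,vmargin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp well-posedness of the periodic concentrated NLS]{Sharp global well-posedness for the periodic Schr\"odinger equation with a concentrated cubic nonlinearity}
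\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the defocusing cubic Schr\"odinger equation on the circle with the nonlinearity supported at one point. We prove that it is globally well-posed in $H^s(\T)$ for every $0<s<\frac32$ and for data of any size, with Lipschitz dependence on bounded sets, and that this statement is false for every other $s$. The main tool is a comparison theorem: at frequencies up to $N$ and on time intervals of length $N^{-\eps}$, the Volterra operators of the circle and of the line differ by $o(1)$ as maps from $L^{4/3}$ to $L^4$. Its proof combines a sieve bound with the inverse theorem for the Gowers $U^3$ norm.
\end{abstract}

\maketitle

\section{Introduction}
A defect much smaller than the wavelength is commonly modelled by a point interaction. If its strength depends on the amplitude of the wave at the defect, one obtains a Schr\"odinger equation with a \emph{concentrated nonlinearity}. We study the defocusing cubic model on $\T=\R/2\pi\Z$,
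\begin{equation}\label{cNLS}\tag{cNLS}
i\partial_tu+\Delta u=\delta|u|^2u,\qquad u(x,0)=u_0(x)\in H^s(\T).
\end{equation}
Its mass and energy are
\[
M(u)=\int_\T|u|^2\dd x,\qquad E(u)=\int_\T|\partial_xu|^2\dd x+\tfrac12|u(0,t)|^4,
\]
and the scaling-critical space is $L^2$. Lee and Rout \cite{LR25} proved that \eqref{cNLS} is globally well-posed in $H^1(\T)$ and locally well-posed for $\frac12<s<1$. They list the local theory for $s>0$ and persistence of regularity for $1<s<\frac32$ as open problems. Our main result solves both, globally in time.

\begin{theorem}\label{main}
Let $0<s<\frac32$ and $u_0\in H^s(\T)$. For every $T_0>0$, \eqref{cNLS} has a unique solution $u\in C([0,T_0];H^s(\T))$. It conserves the mass, and also the energy if $s\ge1$. If $u,v$ are solutions with $\|u_0\|_{H^s},\|v_0\|_{H^s}\le R$, then
\[
\sup_{0\le t\le T_0}\|u(t)-v(t)\|_{H^s}\le C(s,R,T_0)\|u_0-v_0\|_{H^s}.
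\]
\end{theorem}

\begin{remark}\label{solution}
For $s\le\frac12$ the value $u(0,t)$ has to be defined. Fix a smooth even $\chi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For dyadic $N$, let $P_N$ have symbol $\chi(n/N)$. We call $u\in C(I;L^2)$ a \emph{solution} on $I=[0,T_0]$ if $P_Nu(0,\cdot)$ converges in $L^2(I)$ to a function $q$, the \emph{charge}, which lies in the Besov space $X^\beta(I)=B^\beta_{4,\infty}(I)$ for some $\beta>0$, and if
\begin{equation}\label{duhamel}
u(t)=S(t)u_0-i\int_0^tS(t-t')\delta\,|q|^2q(t')\dd t',\qquad S(t)=e^{it\Delta}.
\end{equation}
For $s>\frac12$, every mild solution in $C(I;H^s)$ belongs to $C^1(I;H^{-2})$, so its charge is H\"older continuous by interpolation. Uniqueness is therefore unconditional in that range. For $s<1$, our flow is the unique continuous extension of the $H^1$ flow.
\end{remark}

The range of $s$ cannot be enlarged.

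\begin{theorem}\label{sharp}
Let $0<T_0\le1$, and let $\Phi:u_0\mapsto u$ be the solution map on $H^1(\T)$.
\begin{enumerate}
\item For every $r>0$, $\Phi$ fails to be uniformly continuous from $\{u_0\in H^1:\|u_0\|_{L^2}\le r\}$, with the $L^2$ metric, to $C([0,T_0];L^2)$.
\item If $s<0$, $\Phi$ is not continuous from the $H^s$ topology to $C([0,T_0];H^s)$.
\item If $s\ge\frac32$, there is no solution in $C([0,T_0];H^s)$ with $u_0=1$.
\end{enumerate}
\end{theorem}

We do not decide whether $\Phi$ has a merely continuous extension to $L^2$.

Theorem \ref{main} rests on a linear result. The charge solves a Volterra equation, whose truncated kernels on the circle and on the line are
\[
S_N(t)=\frac1{2\pi}\sum_{n\in\Z}\chi(n/N)e^{-in^2t},\qquad S_N^\R(t)=\frac1{2\pi}\int_\R\chi(\xi/N)e^{-i\xi^2t}\dd\xi.
\]
Put $L_NF(t)=\int_{-\infty}^tS_N(t-t')F(t')\dd t'$, and define $L_N^\R$ in the same way from $S_N^\R$.

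\begin{theorem}\label{comparison}
Let $0<\eps\le1$ and $I=[0,N^{-\eps}]$. Then
\[
\lim_{N\to\infty}\|L_N-L_N^\R\|_{L^{4/3}(I)\to L^4(I)}=0.
\]
\end{theorem}

\begin{remark}
During $I$, a wave of frequency $N$ returns to the defect about $N^{1-\eps}$ times. The theorem says that the combined effect of these returns is negligible in the scale-invariant norm. On an interval of fixed length, the operators $L_N$ are not even uniformly bounded.
\end{remark}

\subsection{Method of Proof}
On the line, Harrop-Griffiths, Killip and Vi\c san \cite{HGKV25} observed that $\Re\langle iL^\R F,F\rangle\ge0$, where $L^\R$ is the untruncated operator. This bounds the $L^4$ norm of the charge in terms of the mass. Theorem \ref{comparison} transfers their bound to short intervals on the circle, for any mass. We pass to long intervals by an almost conservation law, in the spirit of the $I$-method \cite{CKSTT02}. Our modified energy is built from $\Im\langle u(t+h),u(t)\rangle$. Its derivative is cubic in $q(t+h)-q(t)$, and this gains enough for every $s>0$.

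To prove Theorem \ref{comparison}, we show that $\sum a_ne^{-in^2t}$ can be large in $L^4(I)$ only by concentrating in time as it would on the line. Shiu's theorem \cite{Shi80} reduces the question to circles $n^2+m^2=k$ where $k$ has many small prime factors. Averaging over these primes, as in K\'atai's orthogonality criterion \cite{Kat86}, shows that $a_na_m$ correlates with a rational rotation of itself. By the theorems of Freiman and of Green and Tao, $a$ then resembles a quadratic phase on a multidimensional progression. A second use of the rotations excludes all progressions which are not essentially one dimensional.

\subsection{Previously Known Results}
On $\R$, well-posedness for $s>\frac12$ goes back to Adami and Teta \cite{AT01}. The local theory in $L^2(\R)$ is due to Adami, Fukuizumi and Holmer \cite{AFH21}, and large data global well-posedness and scattering were proved in \cite{HGKV25}. On $\T$, the closest work is \cite{LR25}, whose $H^1$ solutions we use as approximations.

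The free charge is a trigonometric series with square frequencies. Bourgain \cite{Bou89} showed that the $L^2\to L^4$ constant of the first $N$ squares is at least $c(\log N)^{1/4}$. Very recently, Lewko \cite{Lew26} proved the upper bound $C(\log N)^{1/2}$, and the sharp exponent $\frac14$ was obtained in \cite{Dem26,FM26}. These are bounds over a full period. For large data we need smallness rather than boundedness, and we do not use them.

The plan of combining a lossless short-time estimate with an inverse theorem based on Gowers norms is due to Herr and Kwak \cite{HK24,HK25}. They used it to prove global well-posedness for $s>0$ for the cubic equation on $\T^2$. The corresponding result for the quintic equation on $\T$ is proved by Xu, Yang and Zhang \cite{XYZ26}. Those papers estimate space-time norms, whereas our problem requires the trace at a single point.

\subsection{Outline of the Paper}
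Section \ref{S2} contains notation and the results we quote. Theorem \ref{comparison} is proved in Section \ref{S3}, apart from one proposition which is deferred to Appendix \ref{App}. Section \ref{S4} gives the a priori bound on the charge. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{S5} and \ref{S6}, and Section \ref{S7} lists some remaining questions.

\section{Notation and Preliminaries}\label{S2}

\subsection{Notation}
We write $a\lesssim b$ for $a\le Cb$, and
\[
\cN(z)=|z|^2z,\qquad e(x)=e^{2\pi ix},\qquad \langle x\rangle=(1+x^2)^{1/2},\qquad D_hf(t)=f(t+h)-f(t).
\]
Inner products are linear in the first argument. Functions on $\T$ are expanded as $f=\sum\hat f(n)e^{inx}$. For sequences $a$ and functions $F$ of time we set
\[
\cE a(t)=\sum_na_ne^{-in^2t},\qquad \tilde F(\lambda)=\int F(t)e^{i\lambda t}\dd t,\qquad (\cE^*F)_n=\tilde F(n^2).
\]
Throughout, $0<\beta<\frac14$, and
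\begin{align*}
\|f\|_{X^\beta(I)}&=\|f\|_{L^4(I)}+\sup_{0<h\le1}h^{-\beta}\|D_hf\|_{L^4(I\cap(I-h))},\\
\|F\|_{Y^\beta}&=\|F\|_{L^{4/3}(\R)}+\sup_{0<h\le1}h^{-\beta}\|D_hF\|_{L^{4/3}(\R)}.
\end{align*}

A \emph{box} in $\Z^d$ is a product of intervals of integers. A \emph{progression} of rank $d$ is the image of a box under an affine map which is injective on the box; thus all progressions are proper. A function with values in $\R/\Z$ is \emph{locally quadratic} on a set if its third differences vanish whenever all eight points involved lie in the set. By Newton's interpolation formula, a locally quadratic function on a box is given modulo $1$ by a real polynomial of degree at most two.

\subsection{Preliminary Results}

\begin{lemma}\label{besov}
For intervals $J\subset I$, with constants depending only on $\beta$ and $\min(1,|I|)$,
\begin{gather*}
\|f\|_{L^4(J)}\lesssim|J|^\beta\|f\|_{X^\beta(I)},\qquad \|\Id_Jf\|_{X^\beta(\R)}\lesssim\|f\|_{X^\beta(I)},\\
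\|\Id_Jf_1f_2f_3\|_{Y^\beta}\lesssim\prod_j\|f_j\|_{X^\beta(I)}.
\end{gather*}
\end{lemma}
\begin{proof}
If $3|J|\le\min(1,|I|)$, there is an adjacent interval $J'\subset I$ of the same length. The norms of $f$ in $L^4(J)$ and $L^4(J')$ differ by at most $|J|^\beta\|f\|_{X^\beta}$, so
\[
\|f\|_{L^4(J)}\le2^{-1/4}\|f\|_{L^4(J\cup J')}+|J|^\beta\|f\|_{X^\beta}.
\]
Iteration gives the first bound, since $\beta<\frac14$. Applying it near the endpoints of $J$ gives the second, and the third follows by H\"older's inequality.
\end{proof}

\begin{lemma}\label{elementary}
Let $I$ be an interval with $|I|\le T\le1$.
\begin{enumerate}
\item $\int_I|\sum_kb_ke^{-ikt}|^2\dd t\lesssim T\sum_J(\sum_{k\in J}|b_k|)^2$, where $J$ runs over the intervals $(\frac{j-1}T,\frac jT]$, $j\in\Z$.
\item If $a$ is supported in $|n|\ge M\ge1$, then $\|\cE a\|_{L^2(I)}^2\lesssim(T+M^{-1})\|a\|_2^2$.
\item If the numbers $n^2$ with $a_n\ne0$ lie in an interval of length $\lambda\ge1$, then $\|\cE a\|_{L^4(0,2\pi)}\lesssim_\eta\lambda^\eta\|a\|_2$ for every $\eta>0$.
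\end{enumerate}
\end{lemma}
\begin{proof}
For (1), majorise $\Id_I$ by a nonnegative function of integral $O(T)$ with Fourier support in $[-1/T,1/T]$. Part (2) follows because each $J$ contains $O(1+(TM)^{-1})$ squares $n^2\ge M^2$. For (3), apply Plancherel's theorem to $|\cE a|^2$. The constant term is at most $2\|a\|_2^2$, and for $0<|k|\le\lambda$ the equation $n^2-m^2=k$ has $O_\eta(\lambda^\eta)$ solutions.
\end{proof}

We use the Christ--Kiselev lemma \cite{CK01} in the following form: restricting the kernel of an operator from $L^{4/3}(I)$ to $L^4(I)$ to the set $t'<t$ increases its norm by at most an absolute factor.

\subsubsection*{Arithmetic results}
The first is Shiu's theorem \cite{Shi80}. For the uniformity in $g$, see also the introduction of \cite{NT98}.

\begin{proposition}[Shiu]\label{shiu}
Let $g\ge0$ be multiplicative and bounded by the divisor function. If $\kappa>0$, $x\ge2$ and $x^\kappa\le y\le x$, then
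\[
\sum_{x-y<k\le x}g(k)\lesssim_\kappa\frac y{\log x}\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big).
\]
\end{proposition}

\begin{proposition}[Balog--Szemer\'edi--Gowers, Freiman]\label{freiman}
Let $A\subset\Z$ have at most $K$ elements and at least $\eta K^3$ solutions of $n_1+n_2=n_3+n_4$. Then there is a progression $P\subset5A-4A$ of rank $O_\eta(1)$ with $|P|\lesssim_\eta K$ and $|P\cap A|\gtrsim_\eta K$.
\end{proposition}

Indeed, $A$ has a large subset $A_0$ of bounded doubling, $2A_0-2A_0$ contains a progression $P_0$ of bounded rank and comparable size, and one takes the best translate $y+P_0$ with $y\in A_0-P_0$. See \cite[Chapters 2 and 5]{TV06}. The next statement is in \cite[Chapter 3]{TV06}.

\begin{proposition}[Discrete John theorem]\label{john}
Given a lattice of covolume one in $\R^d$, a symmetric convex body of volume $V$ contains a progression of lattice points of rank at most $d$ and size $\gtrsim_dV$.
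\end{proposition}

\begin{proposition}[Green--Tao]\label{GT}
Let $G$ be a finite abelian group of odd order. Suppose $|g|\le1$ on $G$ and that the Gowers norm satisfies $\|g\|_{U^3(G)}\ge\eta$. Then
\[
\Big|\sum_{x\in G}g(x)\Psi(\alpha x)e(-\phi(x))\Big|\gtrsim_\eta|G|
\]
for some homomorphism $\alpha:G\to(\R/\Z)^k$ with $k=O_\eta(1)$, some $\Psi:(\R/\Z)^k\to[0,1]$ with Lipschitz constant $O_\eta(1)$, and some $\phi$ which is locally quadratic on $\{\Psi\circ\alpha\ne0\}$.
\end{proposition}

This is \cite[Theorem 2.7]{GT08}. There $\Psi\circ\alpha$ is the indicator of a translate of a regular Bohr set, and regularity allows one to replace it by a Lipschitz minorant.

\section{The Periodic Kernel on Short Time Intervals}\label{S3}
Until the end of the proof of Theorem \ref{comparison}, we fix $\eps\in(0,1]$ and put $T=N^{-\eps}$ and $I=[0,T]$. Constants may depend on $\eps$.

\subsection{A Sieve Inequality}
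Let $\mathcal G$ be the set of $\gamma\in\Z[i]$ such that $|\gamma|^2$ is a product of two distinct primes congruent to $1$ modulo $4$. For $\gamma\in\mathcal G$ we write $\theta=\bar\gamma/\gamma$. Since $\gamma$ and $\bar\gamma$ are coprime, a Gaussian integer $z$ satisfies $\theta z\in\Z[i]$ exactly when $\gamma\mid z$. Also $\Re\theta$ and $\Im\theta$ are nonzero. Given a sequence $a$ and a weight $w$ on $\Z[i]$, put $f(n+im)=a_na_m$ and
\[
\Lambda_\gamma(a,w)=\sum_{z\in\gamma\Z[i]}w(z)f(z)\overline{f(\theta z)}.
\]

\begin{lemma}\label{sieve}
For $a$ supported in $|n|\le N^2$,
\begin{equation}\label{lossless}
\|\cE a\|_{L^4(I)}\lesssim\|a\|_2.
\end{equation}
Moreover, for each $\eta>0$ there are a finite set $\mathcal G_\eta\subset\mathcal G$ and periodic weights $w_\gamma:\Z[i]\to[0,1]$, independent of $N$ and $a$, such that for all large $N$
\begin{equation}\label{rotation}
\|\cE a\|_{L^4(I)}^4\le\eta\Big(\|a\|_2^4+\sum_{\gamma\in\mathcal G_\eta}|\Lambda_\gamma(a,w_\gamma)|\Big).
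\end{equation}
\end{lemma}
\begin{proof}
We may assume $N$ is large. Let $C_k=\{z\in\Z[i]:|z|^2=k\}$, $r(k)=|C_k|$ and $b_k=\sum_{C_k}f$. Then $(\cE a)^2=\sum b_ke^{-ikt}$, so
\begin{equation}\label{mv}
\|\cE a\|_{L^4(I)}^4\lesssim T|a_0|^4+T\sum_{J\subset(0,3N^4]}\Big(\sum_{k\in J}|b_k|\Big)^2.
\end{equation}
Let $\mathcal P$ be a finite set of primes congruent to $1$ modulo $4$, and let $\omega(k)$ count the $p\in\mathcal P$ which divide $k$ exactly once. Apply Proposition \ref{shiu} to $r/4$ and to $2^{-\omega}r/4$. Since $\sum_{p\le x}r(p)/(4p)=\log\log x+O(1)$, we obtain for $R\ge1$ and $1/T\ge\max\mathcal P$
\[
T\sum_{k\in J}r(k)\lesssim1,\qquad T\sum_{k\in J,\ \omega(k)<R}r(k)\lesssim\eta_1:=2^R\exp\Big(-\sum_{p\in\mathcal P}\frac1p\Big).
\]
Also $\sum_{r(k)>0}|b_k|^2/r(k)\le\sum|f|^2=\|a\|_2^4$. The Cauchy--Schwarz inequality in \eqref{mv} now gives \eqref{lossless}, and more precisely
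\begin{equation}\label{good}
\|\cE a\|_{L^4(I)}^4\lesssim(T+\eta_1)\|a\|_2^4+\sum_{\omega(k)\ge R,\ r(k)>0}\frac{|b_k|^2}{r(k)}.
\end{equation}

Write each $p\in\mathcal P$ as $\pi_p\bar\pi_p$. If $p$ divides $k$ exactly once, each $z\in C_k$ is divisible by exactly one of $\pi_p,\bar\pi_p$. Replacing that factor by its conjugate defines an involution $\sigma_p$ of $C_k$, and these involutions commute. Averaging over the $\omega=\omega(k)$ such primes,
\[
\frac{|b_k|^2}{r(k)}\le\sum_{z\in C_k}\Big|\frac1\omega\sum_pf(\sigma_pz)\Big|^2
=\frac1\omega\sum_{C_k}|f|^2+\frac1{\omega^2}\sum_{p\ne p'}\sum_{z\in C_k}f(z)\overline{f(\sigma_p\sigma_{p'}z)}.
\]
Here $\sigma_p\sigma_{p'}z=\bar\gamma z/\gamma$, where $\gamma$ is the one element of $\{\pi_p,\bar\pi_p\}\cdot\{\pi_{p'},\bar\pi_{p'}\}$ dividing $z$. Let $w_\gamma(z)=R^2/\omega(|z|^2)^2$ if $\omega(|z|^2)\ge R$ and both $p$ and $p'$ divide $|z|^2$ exactly once, and let $w_\gamma(z)=0$ otherwise. This weight has period $\prod_{\mathcal P}p^2$. The last sum in \eqref{good} is at most
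\[
R^{-1}\|a\|_2^4+2R^{-2}\sum_\gamma|\Lambda_\gamma(a,w_\gamma)|.
\]
Choose $R$ large, then $\mathcal P$ so that $\eta_1$ is small, and then $N$ large.
\end{proof}

\subsection{A Refined Restriction Estimate}
We measure concentration in time by the Morrey norm $\|F\|_{\mathcal M}=\sup_J|J|^{-1/4}\int_J|F|$, where $J$ runs over all intervals.

\begin{proposition}\label{refined}
For every $\eta>0$ there is $\kappa>0$ with the following property. If $N\ge1/\kappa$, $F$ is supported in $I$, $\|F\|_{L^{4/3}}\le1$ and $\|F\|_{\mathcal M}\le\kappa$, then $\sum_{|n|\le2N}|\tilde F(n^2)|^2\le\eta$.
\end{proposition}

Suppose this is false, and take a sequence of counterexamples $(N_\nu,F_\nu)$ with $N_\nu\to\infty$ and $\|F_\nu\|_{\mathcal M}\to0$. In this subsection and in Appendix \ref{App}, all objects depend on $\nu$ unless they are called \emph{fixed}, and implicit constants are fixed. Limits are taken along a non-principal ultrafilter, and assertions need only hold for a set of $\nu$ in the ultrafilter. Thus every nonnegative quantity is either bounded or tends to infinity, and a bounded integer is fixed.

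Put $b=\cE^*F$. For $c$ supported in $|n|=O(N)$, \eqref{lossless} gives
\begin{equation}\label{dual}
|\langle b,c\rangle|=\Big|\int F\,\overline{\cE c}\dd t\Big|\le\|\cE c\|_{L^4(I)}\lesssim\|c\|_2.
\end{equation}
We call $c$ \emph{negligible} if $\langle b,c\rangle\to0$. We prove this first for a class of structured sequences.

\begin{definition}\label{packet}
A \emph{packet} of fixed rank $d\ge1$ is a sequence
\[
c_n=K^{-1/2}\sum_{x\in\Gamma:\ n_0+\ell x=n}\psi(x)e(\phi(x))
\]
with the following data.
\begin{itemize}
\item $\Gamma\subset\R^d$ is a lattice of covolume $1/K$ whose covering radius tends to zero.
\item $\psi$ is smooth and supported in a fixed ball, with $\|\psi\|_{C^j}=O_j(1)$ for all $j$, and $\phi$ is a real polynomial of degree at most two.
\item $n_0\in\Z$, the map $\ell:\R^d\to\R$ is linear with $\ell\Gamma\subset\Z$, and $|n_0|+\|\ell\|=O(N)$.
\item The nonzero vectors of $\Gamma_0=\Gamma\cap\ker\ell$ have length $\gtrsim1$.
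\end{itemize}
\end{definition}

Each $c_n$ is a sum of boundedly many terms, so $\|c\|_2\lesssim\|\psi\|_\infty$. The following is proved in Appendix \ref{App}.

\begin{proposition}\label{packets}
Every packet is negligible.
\end{proposition}

The inverse theorem allows us to remove the structure of the coefficients.

\begin{lemma}\label{flat}
Let $P\subset\Z$ be a progression of fixed rank $d$ whose elements are $O(N)$. Then every $c$ with $|c|\le|P|^{-1/2}\Id_P$ is negligible.
\end{lemma}
\begin{proof}
Write $P=n_0+\ell B$, where $B$ is a box with $L_j$ points in direction $j$. We give $B$ its uniform probability measure. For $g$ on $B$, define a sequence $g^\flat$ supported on $P$ by $g^\flat_{n_0+\ell x}=|B|^{-1/2}g(x)$, so that $\|g^\flat\|_2=\|g\|_{L^2(B)}$. By injectivity,
\begin{equation}\label{proper}
\text{every nonzero }x\in\Z^d\cap\ker\ell\text{ has }|x_j|\ge L_j\text{ for some }j.
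\end{equation}

\emph{Step 1: $e(\phi)^\flat$ is negligible if $\phi$ is a polynomial of degree at most two.} By slicing $B$ in the directions where $L_j$ is bounded, we may assume that $B$ is a point or that all $L_j\to\infty$. In the first case use $|b_n|\le T^{1/4}$. In the second, rescale $B$ to the unit cube and approximate its indicator from inside by a fixed smooth function. By \eqref{proper} this gives a packet, and we conclude by Proposition \ref{packets} and \eqref{dual}. Since $P$ and $\phi$ may depend arbitrarily on $\nu$, the convergence is uniform over all $\phi$ and all progressions of a given rank in $[-CN,CN]$, for fixed $C$.

\emph{Step 2: an algebra of negligible functions.} Let $\mathcal Q$ consist of the functions $g(x)=\Psi(\alpha x)e(\phi(x))$ on $\Z^d$, where $\alpha:\Z^d\to(\R/\Z)^k$ is a homomorphism, $k$ is fixed, $\Psi$ has bounded supremum and Lipschitz constant, and $\phi$ is locally quadratic on $\{\Psi\circ\alpha\neq0\}$. This class contains $1$ and is closed under products and conjugation. We claim that $g^\flat$ is negligible for $g\in\mathcal Q$.

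Fix $0<\rho<\frac12$, and lift $\alpha$ to a map into $\R^k$. Apply Proposition \ref{john} to the lattice $\{(x,\alpha x+m):x\in\Z^d,\ m\in\Z^k\}$ and project to $\Z^d$. We find a progression $P_0$ of rank at most $d+k$ and size $\gtrsim_\rho|B|$, on which $|x_j|\le\rho L_j$ and $\alpha x$ is within $\rho$ of $0$ in the supremum metric. Put
\[
g_\rho=\frac1{|P_0|}\sum_y\Psi(\alpha y)\,e(\phi)\Id_{y+P_0},
\]
where the sum is over those $y$ with $y+P_0\subset B$ and $|\Psi(\alpha y)|>\rho\operatorname{Lip}\Psi$. On each of these at most $|B|$ translates, $\phi$ is locally quadratic. Hence $g_\rho^\flat$ is negligible by Step 1. Moreover $g-g_\rho$ is bounded, and it is $O(\rho)$ outside a proportion $O(\rho)$ of $B$. Letting $\rho\to0$ and using \eqref{dual} proves the claim.

\emph{Step 3: the inverse theorem.} Fix $\gamma\in\mathcal G$, a periodic weight $w$ and $\kappa>0$. Suppose $|g|\le3$ on $B$ and $|\Lambda_\gamma(g^\flat,w)|\ge\kappa$. We claim that $|\langle g,g'\rangle_{L^2(B)}|\gtrsim1$ for some $g'\in\mathcal Q$ with $|g'|\le1$. In this step constants depend only on $\kappa,\gamma,w,d$.

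Extend $g$ by zero and put $z_0=(1+i)n_0$. Then $\Lambda_\gamma(g^\flat,w)$ is a sum over $Z,Z'\in B+iB$ with $\ell(Z'-\theta Z)=(\theta-1)z_0$. The vector $Y=Z'-\theta Z$ lies in $|\gamma|^{-2}\Z[i]^d$, and its $j$th coordinate varies by $O(L_j)$. By \eqref{proper} it takes $O(1)$ values. For a given $Y$, the pairs have the form $Z=Z_1+\gamma X$, $Z'=Z_1'+\bar\gamma X$ with $X\in\Z[i]^d$, where $(Z_1,Z_1')$ is one such pair. Expanding $w$ in characters, we find $Y$ and modulations $g_1,g_2$ of $g$ with
\[
\Big|\sum_Xg_1(\Re Z)\,g_2(\Im Z)\,\overline{g(\Re Z')\,g(\Im Z')}\Big|\gtrsim|B|^2.
\]

Embed $B$ in $G=\prod_j\Z/p_j\Z$, with primes $CL_j\le p_j\le2CL_j$ and $C=C(\gamma)$ large. For $Z,Z'\in B+iB$, the congruence $\gamma(Z'-Z_1')\equiv\bar\gamma(Z-Z_1)$ then implies equality. So the sum is unchanged if $\Re X$ and $\Im X$ run over $G$. The four arguments are affine forms in $(\Re X,\Im X)$. Their pairwise determinants are $\pm|\gamma|^2$, $\pm\Re\gamma^2$ and $\pm\Im\gamma^2$, which are invertible in $G$. The generalised von Neumann inequality, that is, three applications of Cauchy--Schwarz, gives $\|g\|_{U^3(G)}\gtrsim1$. Now apply Proposition \ref{GT} and pull the resulting function back to $\Z^d$.

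\emph{Step 4: conclusion.} We use a standard projection argument; compare \cite{Gow10}. Write $c=g^\flat$ with $|g|\le1$. Let $\mathcal V$ be the algebra of finite linear combinations of elements of $\mathcal Q$ with bounded coefficients, and let $D=\inf_{v\in\mathcal V}\lim\|g-v\|_{L^2(B)}^2$. Given a fixed $\rho>0$, choose $v\in\mathcal V$ with $\lim\|g-v\|^2_{L^2(B)}<D+\rho^2$. We may assume $|v|\le2$. Indeed, composing $v$ with the nearest-point retraction onto the unit disc does not increase $|g-v|$, and this retraction is a locally uniform limit of polynomials in $z,\bar z$.

By the definition of $D$, we have $\lim|\langle g-v,g'\rangle|\le\rho$ for all $g'\in\mathcal Q$ with $|g'|\le1$. Fix $\eta>0$. If $\rho$ is small enough, Step 3 gives $\sum_{\mathcal G_\eta}|\Lambda_\gamma((g-v)^\flat,w_\gamma)|\le1$. By Step 2, \eqref{dual} and \eqref{rotation},
\[
\lim|\langle b,c\rangle|^4=\lim|\langle b,(g-v)^\flat\rangle|^4\le(3^4+1)\eta.
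\]
As $\eta$ is arbitrary, $c$ is negligible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{refined}]
Let $a=b\Id_{|n|\le2N}$. By assumption and \eqref{dual}, $\|a\|_2\sim1$ and $\|\cE a\|_{L^4(I)}\gtrsim1$. By \eqref{rotation}, there is a fixed $\gamma$ with
\begin{equation}\label{positive}
\sum_{n_3+in_4=\theta(n_1+in_2)}|a_{n_1}a_{n_2}a_{n_3}a_{n_4}|\gtrsim1.
\end{equation}
In this sum any two of the four variables determine the others. Let $A_j=\{n:2^{-j}\le|a_n|<2^{1-j}\}$ and $m_j=4^{-j}|A_j|$, so that $\sum m_j\lesssim1$. Split \eqref{positive} according to the level sets containing the four variables. A part whose levels, in increasing order, are $j_1\le j_2\le j_3\le j_4$ is at most
\[
16\cdot2^{-j_1-j_2-j_3-j_4}|A_{j_1}||A_{j_2}|\le16\cdot2^{-(j_4-j_1)}m_{j_1}m_{j_2}.
\]
We may therefore discard the parts with $j_4-j_1>C$, for a large fixed $C$, and then those with $\min(m_{j_1},m_{j_2})$ below a small fixed constant. Boundedly many parts remain, so one of them is $\gtrsim1$.

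With $K=4^{j_1}$, this part has $\gtrsim K^2$ terms, and each variable lies in a level set of size $O(K)$ on which $|a_n|\sim K^{-1/2}$. Let $A$ and $A'$ be the sets containing $n_1$ and $n_2$. Since $n_3=n_1\Re\theta-n_2\Im\theta$ takes $O(K)$ values, the equation
\[
(n_1-n_1')\Re\theta=(n_2-n_2')\Im\theta
\]
has $\gtrsim K^3$ solutions in $A^2\times A'^2$. By Cauchy--Schwarz, $A$ has $\gtrsim K^3$ additive quadruples. Take $P$ from Proposition \ref{freiman}. Then $c=a\Id_{A\cap P}$ is negligible by Lemma \ref{flat}, whereas $\langle b,c\rangle=\|c\|_2^2\gtrsim1$. This is a contradiction.
\end{proof}

\subsection{Comparison with the Line}

\begin{proof}[Proof of Theorem \ref{comparison}]
For real $M\ge1$ put
\[
\mathcal K_M(F,G)=\iint(S_M-S_M^\R)(t-t')F(t')\overline{G(t)}\dd t'\dd t.
\]
By the Christ--Kiselev lemma, it suffices to show that $\mathcal K_N(F,G)\to0$ uniformly for $F,G$ in the unit ball of $L^{4/3}(I)$. We have $|\mathcal K_N(F,G)|\le[F][G]$, where
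\[
[F]^2=\sum_{|n|\le2N}|\tilde F(n^2)|^2+\int_{|\xi|\le2N}|\tilde F(\xi^2)|^2\dd\xi.
\]

Since $|S_M^\R(t)|\lesssim|t|^{-1/2}$ uniformly in $M$, the integral in $[F]^2$ is $\lesssim\iint|F(t)F(t')||t-t'|^{-1/2}$. Let $F^*$ be the Hardy--Littlewood maximal function. Hedberg's splitting at $|t-t'|=r$ gives
\[
\int\frac{|F(t')|}{|t-t'|^{1/2}}\dd t'\lesssim\inf_{r>0}\big(r^{1/2}F^*(t)+r^{-1/4}\|F\|_{\mathcal M}\big)\lesssim F^*(t)^{1/3}\|F\|_{\mathcal M}^{2/3}.
\]
So that integral is $O(\|F\|_{\mathcal M}^{2/3})$. By \eqref{lossless} and Proposition \ref{refined}, $[F]\lesssim1$, and $[F]$ is as small as we wish if $N$ is large and $\|F\|_{\mathcal M}\le\kappa$ with $\kappa$ small.

If $\|F\|_{\mathcal M}>\kappa$, choose $J\subset I$ with $\int_J|F|>\kappa|J|^{1/4}$. The set where $|F|>(2/\kappa)^3|J|^{-3/4}$ contributes at most half of this. The restriction of $F$ to the rest of $J$ therefore has $L^{4/3}$ norm at least $\kappa/2$. Remove it and repeat. After $O_\kappa(1)$ steps, the remainder has Morrey norm at most $\kappa$. Doing the same for $G$, we are reduced to the case
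\[
|F|\le|J|^{-3/4}\Id_J,\qquad|G|\le|J'|^{-3/4}\Id_{J'},
\]
and by symmetry we may assume $|J'|\le|J|$.

Let $R\ge1$ and $M=\min(N,R|J|^{-1/2})$. If $M<N$, the dual of Lemma \ref{elementary}(2) and Plancherel's theorem give
\[
|\mathcal K_N(F,G)-\mathcal K_M(F,G)|^2\lesssim(|J|+M^{-1})\|F\|_{L^2}^2[G]^2\lesssim T^{1/2}+R^{-1}.
\]
By Poisson summation,
\[
2\pi(S_M-S_M^\R)(t)=\sum_{m\ne0}\int\chi(\xi/M)e^{-i\xi^2t+2\pi im\xi}\dd\xi.
\]
The terms with $|m|\le2M|t|$ are $O(|t|^{-1/2})$. The others are $O(M^{-1}m^{-2})$ by two integrations by parts. Thus $|S_M-S_M^\R|\lesssim1+MT^{1/2}$ on $[-T,T]$, and
\[
|\mathcal K_M(F,G)|\lesssim(1+MT^{1/2})|J|^{1/2}\lesssim RT^{1/2}.
\]
Taking $R=T^{-1/4}$ finishes the proof.
\end{proof}

We now remove the frequency cutoff. Let $L^\R$ be the retarded operator with kernel $(4\pi it)^{-1/2}$, which is the pointwise limit of $S^\R_N$. The multiplier of $iL^\R$, acting on $\tilde F$, is $\frac12|\lambda|^{-1/2}$ for $\lambda<0$ and $\frac i2|\lambda|^{-1/2}$ for $\lambda>0$. This gives the inequality of \cite{HGKV25},
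\begin{equation}\label{sign}
\Re\langle iL^\R F,F\rangle\ge0,\qquad F\in L^{4/3}(\R).
\end{equation}

\begin{corollary}\label{linear}
Let $m\ge1$, let $J$ be an interval with $|J|\le T\le1$, and let $F\in Y^\beta$ be supported in $J$. Then $LF=\lim L_NF$ exists in $L^4(J)$, uniformly on bounded sets of $Y^\beta$. With constants depending only on $\beta$ and $m$,
\begin{align}
\|\cE\hat f\|_{L^4(J)}&\lesssim\|f\|_{L^2}+T^m\|f\|_{H^\beta},\label{lin1}\\
\|\cE^*F\|_2+\|LF\|_{L^4(J)}&\lesssim\|F\|_{L^{4/3}}+T^m\|F\|_{Y^\beta},\label{lin2}\\
\|LF-L^\R F\|_{L^4(J)}&\le\mu(T)\|F\|_{L^{4/3}}+CT^m\|F\|_{Y^\beta},\label{lin3}
\end{align}
where $\mu=\mu_{\beta,m}$ satisfies $\mu(T)\to0$ as $T\to0$.
\end{corollary}
\begin{proof}
Choose a dyadic $N$ with $N\le T^{-2m/\beta}<2N$, and take $\eps=\beta/(2m)$. The parts with cutoff $\chi(\cdot/N)$ are handled by \eqref{lossless}, duality, the Christ--Kiselev lemma and Theorem \ref{comparison}. The rest of \eqref{lin1} follows from Lemma \ref{elementary}(3). For the other assertions, it suffices to sum over dyadic $M\ge N$ the bound
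\begin{multline*}
\|\Id_{M\le|n|\le4M}\cE^*F\|_2+\|(L_{2M}-L_M)F\|_{L^4(J)}\\
+\|(L^\R_{2M}-L^\R_M)F\|_{L^4(J)}\lesssim M^{-\beta/2}\|F\|_{Y^\beta}.
\end{multline*}
To prove it, normalise $\|F\|_{Y^\beta}=1$ and let $F_1$ be a mollification of $F$ at scale $1/M$. Then $\|F-F_1\|_{L^{4/3}}\lesssim M^{-\beta}$. For $F-F_1$ we use Lemma \ref{elementary}(3) with the Christ--Kiselev lemma on the circle, and the Hardy--Littlewood--Sobolev inequality on the line. For $F_1$ and $|\xi|\ge M$, integration by parts gives
\[
\Big|\int_{-\infty}^te^{i\xi^2t'}F_1(t')\dd t'\Big|\le2M^{-2}\|F_1'\|_{L^1}\lesssim M^{-1-\beta},
\]
and we sum or integrate over $|\xi|\le4M$.
\end{proof}

Applying $P_N$ to \eqref{duhamel} and letting $N\to\infty$, we see that every solution satisfies the charge equation
\begin{equation}\label{charge}
q=q^t-iL(\Id_J\cN(q))\quad\text{on }J=[t,t+\tau],\ \tau\le1,
\end{equation}
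where $q^t(t')=[S(t'-t)u(t)](0)$ is the free charge issued from time $t$.

\section{Uniform Bounds on the Charge}\label{S4}
By \cite[Theorem 1.1]{LR25}, each $u_0\in H^1$ generates a global mild solution in $C([0,\infty);H^1)$ which conserves mass and energy. It lies in $C^1([0,\infty);H^{-1})$. Interpolation and $|f(0)|^2\lesssim\|f\|_{L^2}\|f\|_{H^1}$ show that its charge is locally $\frac14$-H\"older.

\begin{proposition}\label{apriori}
Let $0<2\beta<\sigma<\frac12$ and $R,T_0\ge1$. If $u_0\in H^1$ and $\|u_0\|_{H^\sigma}\le R$, then
\[
\|q\|_{X^\beta([0,T_0])}\le C(\beta,\sigma,R,T_0).
\]
\end{proposition}

The proof uses the following identity.

\begin{lemma}\label{identity}
For an $H^1$ solution and $h>0$, the function
\[
E_h(t)=-\Im\langle u(t+h),u(t)\rangle-\frac12\int_t^{t+h}|q|^4\dd t'
\]
satisfies $E_h'=-\frac12D_h(|q|^2)\,|D_hq|^2$.
\end{lemma}
\begin{proof}
Let $a=q(t+h)$ and $b=q(t)$. The equation gives
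\[
\frac{\mathrm d}{\mathrm dt}\langle u(t+h),u(t)\rangle=-i(|a|^2-|b|^2)a\bar b.
\]
Take imaginary parts and use $2\Re(a\bar b)=|a|^2+|b|^2-|a-b|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
For $0<h\le\frac12$ let $I_h=[0,T_0+1-2h]$ and
\[
A_h(t)^2=\sum_n\min(1,h\langle n\rangle^2)|\hat u(n,t)|^2.
\]
We shall find $K=K(\beta,\sigma,R)\ge1$ and $h_*=h_*(\beta,\sigma,R,T_0)>0$ such that for all $h\le h_*$
\begin{equation}\label{induction}
\sup_{I_h}A_h\le Kh^{\sigma/2},\qquad\|q\|_{L^4(I_h)}\le h^{-1},\qquad\|D_hq\|_{L^4(I_h)}\le h^\beta.
\end{equation}
This implies the proposition. Since $u$ is an $H^1$ solution, \eqref{induction} holds for all $h$ below a threshold depending on $u$. It therefore suffices to prove \eqref{induction} at $h=h_0\le h_*$, assuming it for all $h\le h_0/2$.

Below, implicit constants depend only on $\beta,\sigma,R$; in particular they do not depend on $K$ or $T_0$. Let $\eps=\min(\frac\sigma{10},\frac\sigma4-\frac\beta2)$, and require $2K+2T_0\le h_*^{-\eps}$. Put $I=I_{h_0/2}$ and $F=\cN(q)$. For an arbitrary $h\le h_0$, set
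\[
T=h^\eps,\qquad\rho=h^{\sigma/2-\eps}.
\]
On $I$ we have $A_h\le\sqrt2A_{h/2}\le\rho$. As this holds for all $h\le h_0$, conservation of mass gives $\sup_I\|u\|_{H^\beta}\lesssim h_0^{-1}$. Also $\|q\|_{X^\beta(I)}\lesssim h_0^{-2}$, so $\|\Id_JF\|_{Y^\beta}\lesssim h_0^{-6}$ for $J\subset I$ by Lemma \ref{besov}. We use Corollary \ref{linear} with $m=7/\eps$. All terms containing $T^m$ are then $O(h)$, and $h\le\rho^{3/2}$.

\emph{Step 1: intervals of length $T$.} Let $J=[t,t+\tau]\subset I$ with $\tau\le T$. Pair \eqref{charge} with $\Id_JF$, take real parts, and use \eqref{sign} and \eqref{lin3}. After division by $\|q\|_{L^4(J)}^3$ we get
\[
\|q\|_{L^4(J)}\le\|q^t\|_{L^4(J)}+\mu(T)\|q\|_{L^4(J)}^3+Ch.
\]
By \eqref{lin1}, $\|q^t\|_{L^4(J)}\lesssim1$. If $h_*$ is small then so is $\mu(T)$, and continuity in $\tau$ yields
\begin{equation}\label{step1}
\|q\|_{L^4(J)}\lesssim\|q^t\|_{L^4(J)}+h\lesssim1.
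\end{equation}

\emph{Step 2: intervals of length $h$.} Let $J=[t,t+h]\subset I$, and split $u(t)$ at frequency $h^{-1/2}$. By the Gagliardo--Nirenberg inequality, the low frequencies contribute $O(h^{-1/4}A_h(t)^{1/2})$ to $q^t$ pointwise. By \eqref{lin1}, the high frequencies contribute $O(A_h(t)+h)$ in $L^4(J)$. So \eqref{step1} gives
\begin{equation}\label{step2}
\|q\|_{L^4(J)}\lesssim A_h(t)^{1/2}+h\lesssim\rho^{1/2}.
\end{equation}
By \eqref{lin2} it follows that
\begin{equation}\label{step2b}
\|F\|_{L^{4/3}(J)}+\|u(t+h)-S(h)u(t)\|_{L^2}+\|q-q^t\|_{L^4(J)}\lesssim\rho^{3/2}.
\end{equation}
Since $\|(S(\pm h)-1)u(t)\|_{L^2}\lesssim A_h(t)\le\rho$, we deduce, using \eqref{lin1} again,
\begin{equation}\label{step2c}
\|D_hu(t)\|_{L^2}+\|q-q^t(\cdot-h)\|_{L^4(J)}\lesssim\rho.
\end{equation}

\emph{Step 3: differences.} Let $J=[t,t+\tau]\subset I_{h_0}$ with $\tau\le T$, so that $J+h\subset I$. Subtract the charge equations on $J$ and $J+h$. With $W=|q|+|q(\cdot+h)|$, the bounds \eqref{lin1}, \eqref{lin2} and \eqref{step2c} give
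\[
\|D_hq\|_{L^4(J)}\lesssim\rho+\|W\|_{L^4(J)}^2\|D_hq\|_{L^4(J)}.
\]
By \eqref{step1}, $I_{h_0}$ is a union of $O(T_0/T)=O(h^{-2\eps})$ such intervals on which $\|W\|_{L^4}$ is small enough to absorb the last term. Summing fourth powers,
\begin{equation}\label{step3}
\|q\|_{L^4(I)}\lesssim h^{-\eps/2},\qquad\|D_hq\|_{L^4(I_{h_0})}\lesssim h^{-\eps/2}\rho\le h^{\beta+\eps/2}.
\end{equation}
For $h=h_0$ and $h_*$ small, this proves the second and third bounds in \eqref{induction}.

\emph{Step 4: almost conservation.} Let $t\in I_{h_0}$. By Lemma \ref{identity} and \eqref{step3},
\[
|E_h(t)-E_h(0)|\lesssim h^{-2\eps}\rho^3\le h^\sigma.
\]
By Duhamel's formula,
\[
\langle u(t+h),u(t)\rangle=2\pi\sum_ne^{-ihn^2}|\hat u(n,t)|^2-i\int_t^{t+h}F(t')\overline{q^t(t'-h)}\dd t'.
\]
Using \eqref{step2b}, \eqref{step2c} and $\rho^{5/2}\le h^\sigma$, we obtain
\[
E_h(t)=2\pi\sum_n\sin(hn^2)|\hat u(n,t)|^2+\frac12\int_t^{t+h}|q|^4\dd t'+O(h^\sigma).
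\]
Now $A_h(0)^2\lesssim h^\sigma$, so \eqref{step2} gives $|E_h(0)|\lesssim h^\sigma$. Dropping the nonnegative quartic term at time $t$, we find
\[
\sum_n\sin(hn^2)|\hat u(n,t)|^2\le Ch^\sigma\qquad\text{for all }h\le h_0.
\]
Integrate this against $\mathrm dh/h$ over $(0,h_0)$, which is legitimate because $u(t)\in H^1$. The sine integral satisfies $\int_0^xy^{-1}\sin y\dd y\gtrsim\min(1,x)$ for $x\ge0$. Together with conservation of mass, this gives $A_{h_0}(t)^2\le C_0h_0^\sigma$ with $C_0=C_0(\beta,\sigma,R)$. We take $K^2=\max(1,C_0)$, and then choose $h_*$.
\end{proof}

\section{Global Well-posedness}\label{S5}

\subsection{Uniqueness of Solutions}
Differences of solutions are estimated in weighted $L^2$ spaces, where no derivatives are lost.

\begin{lemma}\label{weighted}
Let $V,W\in X^\beta(I)$, and let $J\subset I$ be an interval with $|J|\le1$. Then, uniformly in $N$,
\begin{align*}
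\|V\cE a\|_{L^2(J)}&\lesssim|J|^{\beta/2}\|V\|_{X^\beta}\|a\|_2,\\
\|VL_N(\Id_JWg)\|_{L^2(J)}&\lesssim|J|^\beta\|V\|_{X^\beta}\|W\|_{X^\beta}\|g\|_{L^2(J)}.
\end{align*}
\end{lemma}
\begin{proof}
Normalise $V$ and $W$. Let $\Id_JV=\sum_{\lambda\ge1}V_\lambda$ be an inhomogeneous Littlewood--Paley decomposition. By Lemma \ref{besov}, $\|V_\lambda\|_{L^4}\lesssim\min(\lambda^{-\beta},|J|^\beta)$. Take a translate $\psi$ of a fixed Schwartz function with Fourier support in $[-1,1]$, such that $|\psi|\ge1$ on $J$. Split $a=\sum_ka^k$ according to $n^2\in[k\lambda,(k+1)\lambda)$. The functions $V_\lambda\psi\cE a^k$ have boundedly overlapping Fourier supports, so Lemma \ref{elementary}(3) gives
\[
\|V_\lambda\psi\cE a\|_{L^2}^2\lesssim\|V_\lambda\|_{L^4}^2\sum_k\|\psi\cE a^k\|_{L^4}^2\lesssim|J|^\beta\lambda^{-\beta/2}\|a\|_2^2.
\]
Taking square roots and summing over $\lambda$ proves the first bound.

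Up to a null set, $\{t'<t\}\cap J^2$ is the disjoint union of the squares $J^-\times J^+$, where $J^\pm$ are the halves of a dyadic subinterval of $J$. On a square of side $2^{-j}|J|$, the operator in the second bound is $\frac1{2\pi}\Id_{J^+}V\cE\chi(n/N)\cE^*W\Id_{J^-}$. Its norm is $O((2^{-j}|J|)^\beta)$ by the first bound and its dual. Squares of equal size have disjoint projections, so their sum obeys the same bound. Now sum over $j$.
\end{proof}

\begin{lemma}\label{stability}
Let $I=[0,T_0]$, $0\le W\in X^\beta(I)$ and $0\le g\in L^2(I)$. Suppose that
\[
w(t)=S(t)w_0-i\int_0^tS(t-t')\delta\,G(t')\dd t',\qquad w_0\in L^2,
\]
that $P_Nw(0,\cdot)$ converges in $L^2(I)$ to some $p\in L^4(I)$, and that $|G|\lesssim W^2|p|+Wg$. Then for every $V\in X^\beta(I)$,
\begin{gather*}
\sup_I\|w\|_{L^2}+\|G\|_{L^{4/3}(I)}\lesssim\|w_0\|_{L^2}+\|g\|_{L^2},\\
\|Vp\|_{L^2(I)}\lesssim\|V\|_{X^\beta}\big(\|w_0\|_{L^2}+\|g\|_{L^2}\big).
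\end{gather*}
The constants depend on $\beta$, $T_0$ and an upper bound for $\|W\|_{X^\beta}$.
\end{lemma}
\begin{proof}
Write $G=WG_1$ with $|G_1|\lesssim W|p|+g\in L^2$. On $J=[t,t+\tau]$, Lemma \ref{weighted}, duality and Fatou's lemma give
\begin{gather*}
\sup_J\|w\|_{L^2}\lesssim\|w(t)\|_{L^2}+\|G_1\|_{L^2(J)},\\
\|Vp\|_{L^2(J)}\lesssim\|V\|_{X^\beta}\big(\|w(t)\|_{L^2}+\tau^\beta\|G_1\|_{L^2(J)}\big).
\end{gather*}
Taking $V=W$ and $\tau$ small, we get $\|G_1\|_{L^2(J)}\lesssim\|w(t)\|_{L^2}+\|g\|_{L^2}$. The lemma follows by iterating over consecutive intervals.
\end{proof}

Let $u,v$ be solutions with charges $q_1,q_2$. We apply the lemma to $u-v$ with $V=W=|q_1|+|q_2|$ and $g=0$. Since $|q_1-q_2|\le W$, we obtain
\begin{equation}\label{L2lip}
\sup_I\|u-v\|_{L^2}+\|\cN(q_1)-\cN(q_2)\|_{L^{4/3}}+\|q_1-q_2\|_{L^4}^2\lesssim\|u_0-v_0\|_{L^2}.
\end{equation}
In particular, solutions are unique.

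\subsection{Existence of Solutions}
Let $0<s<\frac32$ and $I=[0,T_0]$; we may assume $T_0\ge2$. Choose $\beta$ with
\[
\frac s6<\beta<\min\Big(\frac s2,\frac14\Big),
\]
which is possible precisely for $s$ in this range. For the rest of the section, data have $H^s$ norm at most $R$, and constants depend on $s,R,T_0$.

Let $u^k$ be the $H^1$ solution with data $P_{2^k}u_0$. By Proposition \ref{apriori}, the charges $q^k$ are bounded in $X^\beta(I)$. By \eqref{L2lip}, $u^k\to u$ in $C(I;L^2)$ and $q^k\to q$ in $L^4(I)$. Hence $\|q\|_{X^\beta(I)}\lesssim1$, \eqref{duhamel} holds, and the mass is conserved. The convergence $P_Nu^k(0,\cdot)\to q^k$ in $L^2(I)$ is uniform in $k$, by \eqref{charge}, Corollary \ref{linear} and the convergence of $u^k(t)$ in $L^2$. So $q$ is the charge of $u$, and $u$ is a solution. For $s\ge1$ it coincides with the solution of \cite{LR25}, and thus conserves the energy.

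\subsection{Persistence of Regularity and Lipschitz Dependence}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\nu_h(f)=\|(S(h)-1)f\|_{L^2}$. Since $0<s<2$, Plancherel's theorem gives
\begin{equation}\label{norm}
\|f\|_{H^s}^2\sim\|f\|_{L^2}^2+\int_0^1\nu_h(f)^2\frac{\mathrm dh}{h^{1+s}},\qquad\nu_h(f)\lesssim h^{s/2}\|f\|_{H^s}.
\end{equation}
Let $u,v$ be solutions with charges $q_1,q_2$. Write $w=u-v$, $p=q_1-q_2$, $G=\cN(q_1)-\cN(q_2)$ and $\|p\|=\|p\|_{X^\beta(I)}$. Let $0<h\le1$ and $I'=[0,T_0-h]$. By Lemma \ref{besov} and \eqref{lin2} with $T=h$ and $m=1$,
\begin{equation}\label{short}
\|w(t+h)-S(h)w(t)\|_{L^2}\lesssim h^{3\beta}\|p\|,\qquad t\in I'.
\end{equation}
Comparison with the zero solution gives in particular $\|u(h)-u_0\|_{L^2}\lesssim\nu_h(u_0)+h^{3\beta}$, and likewise for $v$.

We have $G=Q_1p+Q_2\bar p$, where $Q_1,Q_2$ are quadratic in $q_1,q_2$ and their conjugates. Hence $|D_hG|\lesssim W^2|D_hp|+Wg$ on $I'$, with
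\[
W=\sum_j\big(|q_j|+|q_j(\cdot+h)|\big),\qquad g=|p|\big(|D_hq_1|+|D_hq_2|\big).
\]
Lemma \ref{stability}, applied to $D_hu$ and $D_hv$ with $V=p$, gives
\[
\|g\|_{L^2(I')}\lesssim\|p\|\big(\nu_h(u_0)+\nu_h(v_0)+h^{3\beta}\big).
\]
Applying the lemma once more, to $D_hw$, we get
\begin{equation}\label{second}
\sup_{I'}\|D_hw\|_{L^2}+\|D_hG\|_{L^{4/3}(I')}\lesssim B_h:=\nu_h(w_0)+\|p\|\big(\nu_h(u_0)+\nu_h(v_0)+h^{3\beta}\big).
\end{equation}
By \eqref{short}, $\nu_h(w(t))\lesssim B_h$ for $t\in I'$ and for $t\in I'+h$, and so for all $t\in I$. As $6\beta>s$, \eqref{norm} and dominated convergence show that $w\in C(I;H^s)$ and
\begin{equation}\label{Dbound}
\sup_I\|w\|_{H^s}+\sup_{h\le1}h^{-s/2}B_h\lesssim D:=\|w_0\|_{H^s}+\|p\|.
\end{equation}
Taking $v=0$ gives $u\in C(I;H^s)$.

It remains to bound $\|p\|$. Let $\eps=\frac s4-\frac\beta2$. We use \eqref{charge} on intervals of length $h^\eps$, together with \eqref{lin1} and \eqref{lin2} for $m=1/\eps$. By \eqref{second} and \eqref{Dbound},
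\[
\|D_hp\|_{L^4(I')}\lesssim h^{-\eps}(B_h+hD)\lesssim h^{\beta+\eps}D.
\]
In the same way, using \eqref{L2lip} and intervals of any length $T\le1$ with $m=2$,
\[
\|p\|_{L^4(I)}\lesssim T^{-1}\|w_0\|_{L^2}+TD.
\]
Use the first bound for $h\le T$ and the second for $h>T$. This yields
\[
\|p\|\lesssim(T^\eps+T^{1-\beta})D+T^{-2}\|w_0\|_{L^2}.
\]
For small $T$ we conclude that $\|p\|\lesssim\|w_0\|_{H^s}$, and \eqref{Dbound} is the required Lipschitz bound.
\end{proof}

\section{Sharpness of the Range}\label{S6}
Let $\mathcal A$ be the Banach algebra of restrictions to $[0,1]$ of Fourier transforms of finite measures, with the quotient norm. For $\lambda\in\R$ and $r\ge1$, there are $O(r^{1/2})$ integers $m$ with $|m^2-\lambda|\le r$. Hence
\begin{equation}\label{count}
\sum_m\frac1{r+|m^2-\lambda|}\lesssim r^{-1/2}.
\end{equation}
In this section functions are extended by zero outside $[0,1]$, and $L=\lim L_N$ as before.

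\begin{lemma}\label{perturb}
The operator $L$ is bounded on $\mathcal A$. Let $u_0\in H^1$, $\|q_*\|_{\mathcal A}\le B$, and $\eta=\|q_*-\cE\hat u_0+iL\cN(q_*)\|_{\mathcal A}$. If $\eta$ is small in terms of $B$, then the charge of the solution satisfies $\|q-q_*\|_{\mathcal A}\lesssim_B\eta$.
\end{lemma}
\begin{proof}
For $\kappa\ge1$, the norm $\|f\|_\kappa=\|e^{-\kappa t}f\|_{\mathcal A}$ is equivalent to that of $\mathcal A$, and $\|fg\|_\kappa\le\|f\|_{\mathcal A}\|g\|_\kappa$. We have
\[
Le^{(\kappa-i\lambda)t}=\frac1{2\pi}\sum_m\frac{e^{(\kappa-i\lambda)t}-e^{-im^2t}}{\kappa+i(m^2-\lambda)},
\]
and $\|e^{-\kappa|t|}\|_{\mathcal A}\le1$. By \eqref{count}, $L$ has norm $O(\kappa^{-1/2})$ with respect to $\|\cdot\|_\kappa$. For $\kappa=\kappa(B)$ large, the map $f\mapsto\cE\hat u_0-iL\cN(f)$ is therefore a contraction of the ball $\|f-q_*\|_\kappa\le2\eta$. Its fixed point is $q$, because bounded solutions of the charge equation are unique by Lemma \ref{stability} with constant $W$.
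\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) We construct stationary states of the resonant equation, and dilate their frequencies to suppress all other interactions. A similar dilation is used in \cite{CKSTT10}.

Maximise $\int_0^{2\pi}|\cE a|^4$ over sequences supported on odd integers with $\sum(1+n^2/N^2)|a_n|^2\le1$. This set is compact in $\ell^1$, so a maximiser $a$ exists. Let $\Omega$ be the maximum. Testing with a constant sequence, and using Ramanujan's formula $\sum_{k\le x}r(k)^2=(4+o(1))x\log x$ and $r(2k)=r(k)$, we find for large $N$
\[
\Omega\gtrsim N^{-2}\sum_{k\le N^2,\ k\equiv2\ (\mathrm{mod}\ 4)}r(k)^2\gtrsim\log N.
\]
Write $\cN(\cE a)=\sum_{k\text{ odd}}f_ke^{-ikt}$, with $f\in\ell^1$. The Lagrange equation is
\begin{equation}\label{lagrange}
2\pi f_{n^2}=\Omega(1+n^2/N^2)a_n,\qquad n\text{ odd}.
\end{equation}

For $\alpha>0$ and an integer $d\ge1$, put
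\[
\omega_k=\frac{\alpha^2\Omega}{4\pi^2}\Big(1+\frac k{N^2}\Big),\qquad\lambda_k=d^2k+\omega_k,\qquad u_*=\alpha\sum_na_ne^{idnx-i\lambda_{n^2}t}.
\]
Let $q_*=u_*(0,\cdot)$, and let $u$ be the solution with the same initial data as $u_*$. Since $\lambda_k$ is affine in $k$, we have $\cN(q_*)=\alpha^3\sum f_ke^{-i\lambda_kt}$. The $m$th Fourier coefficient of its Duhamel term is
\[
-\frac{i\alpha^3}{2\pi}\sum_kf_k\int_0^te^{-im^2(t-t')}e^{-i\lambda_kt'}\dd t'.
\]
If $m^2=d^2k$, then $m=dn$ and $k=n^2$ for some odd $n$. By \eqref{lagrange}, such a term equals $\alpha a_n(e^{-i\lambda_kt}-e^{-im^2t})$. These terms and the free evolution add up to exactly $u_*$. The $\mathcal A$ norms of all remaining terms sum to at most
\begin{equation}\label{nonres}
C\alpha^3\sum_k|f_k|\sum_{m^2\ne d^2k}\langle m^2-\lambda_k\rangle^{-1}.
\end{equation}

There is a sequence $d\to\infty$ along which $\min_{m^2\ne d^2k}|m^2-d^2k|\to\infty$ for every odd $k$. This is automatic if $k$ is negative or a square. Otherwise $\operatorname{dist}(d\sqrt k,\Z)\ge d^{-1/2}$ for a set of $d$ of density one, and we diagonalise. Along this sequence \eqref{nonres} tends to zero, by \eqref{count} and dominated convergence. Lemma \ref{perturb} and Bessel's inequality then show that $u-u_*\to0$ in $C([0,1];L^2)$, for fixed $N$ and $\alpha$.

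Choose $\alpha$ so that $\|u_0\|_{L^2}=r$; then $\alpha\gtrsim r$. Define $u'$ and $u_*'$ in the same way from $\alpha'=\alpha(1-\Omega^{-1/2})^{1/2}$. Then $\|u_0-u_0'\|_{L^2}\le r\Omega^{-1/2}$, while $\omega_{n^2}-\omega'_{n^2}\gtrsim r^2\Omega^{1/2}$ for every $n$. Consequently, uniformly in $d$,
\[
\frac1{T_0}\int_0^{T_0}\|u_*-u_*'\|_{L^2}^2\dd t\to2r^2\qquad\text{as }N\to\infty.
\]
Taking $N$ large and then $d$ large proves (1).

(2) The mechanism is the one found by Molinet \cite{Mol09} for the usual cubic equation. For small $\alpha>0$, the data $\alpha(1+e^{iNx})$ converge to $\alpha$ in $H^s$ as $N\to\infty$. By Lemma \ref{perturb}, their charges are $\alpha(1+e^{-iN^2t})+O(\alpha^3)$, uniformly in $N$. The mean of $\cN(1+z)$ over $|z|=1$ is $3$. So by \eqref{duhamel},
\[
\hat u(0,T_0)=\alpha-\frac{3i\alpha^3T_0}{2\pi}+O(\alpha^5)+O(N^{-2}).
\]
For the datum $\alpha$, the same formula holds with $1$ in place of the factor $3$. This proves (2) once $\alpha$ is small.

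(3) Suppose $u\in C([0,T_0];H^{3/2})$ is a solution with $u_0=1$. Then
\[
\delta\int_0^t\cN(q)\dd t'=i(u(t)-u_0)+\Delta\int_0^tu\dd t'\in H^{-1/2}.
\]
Since $\delta\notin H^{-1/2}$, the integral on the left vanishes for all $t$. This is impossible, as $q$ is continuous and $q(0)=1$.
\end{proof}

\section{Open Problems}\label{S7}
\begin{itemize}
\item Does the flow extend continuously to $L^2(\T)$? Theorem \ref{sharp} excludes only uniform continuity.
\item For $s\le\frac12$, does uniqueness hold in $C([0,T_0];H^s)$ if the charge is only assumed to lie in $L^3$ or $L^4$?
\item Sections \ref{S3} and \ref{S5} do not use the sign of the nonlinearity, except through Proposition \ref{apriori} and the existence of $H^1$ solutions. For the focusing equation, we expect Theorem \ref{main} to hold when $M(u_0)<2$, which is the mass of the ground state $\sqrt2e^{-|x|}$ on the line.
\item Our proof of Theorem \ref{comparison} gives no rate. Is the difference $O(N^{-c(\eps)})$?
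\end{itemize}

\appendix
\section{Proof of Proposition \ref{packets}}\label{App}
We keep the conventions introduced after Proposition \ref{refined}, and use induction on the rank $d$. Up to a constant, $\phi(x)=\frac12Ax\cdot x+\xi\cdot x$ with $A$ symmetric. Let $\Gamma^*$ be the dual lattice. Its shortest nonzero vector tends to infinity, because the covering radius of $\Gamma$ tends to zero. We call the packet \emph{reducible} if there is $v\in\Gamma_0\setminus\{0\}$ with
\[
|v|=O(1),\qquad\operatorname{dist}(Av,\Gamma^*)=O(1).
\]
The proposition follows from the next three lemmas and \eqref{dual}.

\begin{lemma}
Packets of rank one are negligible.
\end{lemma}
\begin{proof}
Here $\Gamma=K^{-1}\Z$ with $K\to\infty$. The integer $r=\ell(1/K)$ is nonzero, as $\Gamma_0$ has no short vectors, and $|r|K=O(N)$. For some real $\tau_0$ and $y(t)$,
\[
|\cE c(t)|=K^{-1/2}\Big|\sum_j\psi(j/K)e(\tau j^2+y(t)j)\Big|,\qquad\tau=\tau_0-\frac{r^2t}{2\pi}.
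\]
By Dirichlet's theorem, there is a reduced fraction $l/k$ with $1\le k\le K$ and $|\tau-l/k|\le1/(kK)$. The standard bound for smooth quadratic Weyl sums, which follows from Poisson summation and the size of Gauss sums (see \cite[Lemma 3.18]{Bou93}), gives
\[
|\cE c(t)|\lesssim g_{l/k}(t):=\Big(\frac K{k(1+K^2|\tau-l/k|)}\Big)^{1/2}.
\]
Note that $\int_\R g_{l/k}^4\dd t\sim r^{-2}k^{-2}$. Fractions with $Q\le k<2Q$ are $(2Q)^{-2}$-separated, so $O(1+r^2TQ^2)$ of them occur for $t\in I$. For dyadic $Q_0\ge1$, the times with $k\ge Q_0$ therefore contribute
\[
O(r^{-2}Q_0^{-2}+T\log N)=O(r^{-2}Q_0^{-2})+o(1)
\]
to $\int_I|\cE c|^4$. If $|r|\to\infty$, we take $Q_0=1$ and use \eqref{dual}.

If $r$ is bounded, fix $Q_0$. Boundedly many fractions with $k<Q_0$ occur. Each corresponding $g_{l/k}$ is at most $K^{1/2}$, and has $L^4$ norm $O(R^{-1/4})$ outside an interval of length $RK^{-2}$. Thus, for every fixed $R\ge1$,
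\[
\int|F|g_{l/k}\dd t\lesssim R^{1/4}\|F\|_{\mathcal M}+R^{-1/4},
\]
and this integral tends to zero. Hence $\lim|\langle b,c\rangle|\lesssim Q_0^{-1/2}$ for every $Q_0$.
\end{proof}

\begin{lemma}
If $c$ has rank $d\ge2$ and is not reducible, then $\|\cE c\|_{L^4(I)}\to0$.
\end{lemma}
\begin{proof}
Fix $\gamma\in\mathcal G$ and a periodic weight $0\le w\le1$, and let $m=|\gamma|^2$. We show that
\begin{equation}\label{decay}
\lim|\Lambda_\gamma(c,w)|\le Cm^{-d},
\end{equation}
with $C$ independent of $\gamma$ and $w$. Since $\sum_{\mathcal G}|\gamma|^{-4}<\infty$, the lemma then follows from \eqref{rotation} by letting $\eta\to0$.

Write $\Gamma[i]=\Gamma+i\Gamma\subset\mathbb C^d$, and extend $\ell$ and $A$ complex linearly. Put $z_0=(1+i)n_0$, $\Psi(x+iy)=\psi(x)\psi(y)$ and $\Phi(x+iy)=\phi(x)+\phi(y)$. Then
\[
\Lambda_\gamma(c,w)=K^{-2}\sum_{Z,Z'}w(z_0+\ell Z)\Psi(Z)\overline{\Psi(Z')}\,e\big(\Phi(Z)-\Phi(Z')\big),
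\]
summed over $Z,Z'\in\Gamma[i]$ for which $Y=Z'-\theta Z$ satisfies $\ell Y=(\theta-1)z_0$. The values of $Y$ that occur are bounded, and any two satisfy $m(Y-Y')\in\Gamma_0[i]$. So there are $O_m(1)$ of them.

Let $\Sigma_Y$ be the contribution of one value $Y$. In it, $Z$ runs over a coset of $\gamma\Gamma[i]$. This lattice has covolume $m^dK^{-2}$, and its covering radius tends to zero. Hence $\lim|\Sigma_Y|\le Cm^{-d}$, where $C$ depends only on $d$ and the size and support of $\psi$. To prove \eqref{decay}, it remains to show that $\Sigma_Y\to0$ for all but at most one $Y$.

The quadratic part of $\Phi$ is $\frac12\Re(AZ\cdot\bar Z)$, which is invariant under $Z\mapsto\theta Z$. Therefore
\[
\Phi(Z)-\Phi(\theta Z+Y)=\Re\big(Z\cdot\overline{(\Xi-\bar\theta AY)}\big)+C_Y,
\]
where $\Xi\in\mathbb C^d$ is independent of $Y$ and $C_Y$ is independent of $Z$. Let $Q$ be a fixed multiple of $m$ and of the period of $w$. Apply Poisson summation on each coset of $Q\Gamma[i]$. The amplitude is bounded in $C_c^\infty$, and the dual lattice $Q^{-1}\Gamma^*[i]$ is $1$-separated. So $\Sigma_Y\to0$ unless
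\[
\Xi-\bar\theta AY\in Q^{-1}\Gamma^*[i]+O(1).
\]
Suppose this holds for two values $Y\ne Y'$. Subtract, and multiply by $Qm\theta\in Q\Z[i]$. The vector $V=Qm(Y-Y')$ is then a bounded nonzero element of $\Gamma_0[i]$ with $AV\in\Gamma^*[i]+O(1)$. Its real or imaginary part shows that $c$ is reducible, contrary to assumption.
\end{proof}

\begin{lemma}
A reducible packet of rank $d\ge2$ is a sum of boundedly many series $\sum_{k\in\Z}c^{(k)}$, where the $c^{(k)}$ are packets of rank $d-1$, supported in a common interval $|n|=O(N)$, with $\|c^{(k)}\|_2\lesssim\langle k\rangle^{-2}$.
\end{lemma}
\begin{proof}
Write $v=mv_1$ with $v_1$ primitive in $\Gamma$ and $m\ge1$. Then $v_1\in\Gamma_0$, so $|v_1|\sim1$ and $m$ is fixed. After a linear change of variables which is bounded together with its inverse, $v_1$ is the last basis vector $e_d$. Thus $\ell$ does not depend on $x_d$, and
\[
Ae_d=\zeta/m+y,\qquad\zeta\in\Gamma^*,\quad y=O(1).
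\]
By primitivity there is $\zeta_1\in\Gamma^*$ with $\zeta_1\cdot e_d=1$.

We first make $\phi$ independent of $x_d$. If $z'\cdot e_d=1$, the symmetric matrix
\[
B(z,z')=z\otimes z'+z'\otimes z-(z\cdot e_d)\,z'\otimes z'
\]
maps $e_d$ to $z$. Hence
\[
A=A_0+m^{-1}B(\zeta,\zeta_1)+B(y,e_d),\qquad A_0e_d=0.
\]
The matrix $B(y,e_d)$ is bounded, so its phase can be absorbed into $\psi$. The function $e(\frac1{2m}B(\zeta,\zeta_1)x\cdot x)$ on $\Gamma$ is periodic modulo $2m\Gamma$. It is therefore a bounded linear combination of boundedly many characters, each of which only changes $\xi$. So we may assume $Ae_d=0$. Subtracting an integer multiple of $\zeta_1$ from $\xi$ does not change $c$, and lets us assume $|\xi_d|\le1$. We then absorb $e(\xi_dx_d)$ into $\psi$.

Now $\phi$ and $\ell$ depend only on $x'=(x_1,\dots,x_{d-1})$. The projection $\Gamma'$ of $\Gamma$ to $\R^{d-1}$ is a lattice of covolume $1/K$ whose covering radius tends to zero. Every point of $\Gamma'\cap\ker\ell$ in the unit ball lifts to a point of $\Gamma_0$ of length at most $2$. So there are $O(1)$ such points, and it follows that the nonzero vectors of $\Gamma'\cap\ker\ell$ have length $\gtrsim1$. Summing over the fibres of the projection replaces $\psi$ by
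\[
\sum_{j\in\Z}\psi(x',x_d+j)=\sum_{k\in\Z}\psi_k(x')e(kx_d),\qquad\psi_k(x')=\int\psi(x',t)e(-kt)\dd t.
\]
For $x\in\Gamma$ we have $e(kx_d)=e(k(e_d-\zeta_1)\cdot x)$, which is a linear phase in $x'$ alone. Thus the $k$th term gives a packet of rank $d-1$, and $\|\psi_k\|_\infty\lesssim\langle k\rangle^{-2}$.
\end{proof}

\end{document}
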